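\documentclass[10pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\fil}{\mathrm{fil}}
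\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\LOmega}{\mathrm{L}\Omega}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\COBAR}{Cobar}
\DeclareMathOperator*{\colim}{colim}

\title{A linear universal property for\\ HKR-filtered Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raksit characterized Hochschild homology, with its Hochschild--Kostant--Rosenberg (HKR) filtration, by a universal property involving a derived commutative multiplication and a filtered circle action. We give a characterization that uses neither. A functor assigning a $B$-module to each ring map $R\to B$, compatibly with base change, has an HKR filtration exactly when it satisfies a weak form of the projective bundle formula, and Hochschild homology is the initial such functor with a class on $\B\Gm$. We then classify, over any commutative ring, all module-valued functors with the homotopy groups prescribed by the HKR theorem. They form an ordinary category of functors on lattices, in which Hochschild homology is the completed group ring. Over a local ring, it follows that Hochschild homology is determined by its graded pieces and the nonvanishing of its first $k$-invariants.
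\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Fix a commutative ring $A$. The group ring $A[V]$ of a \emph{lattice} $V$, i.e.\ a finitely generated free abelian group, is filtered by the powers of its augmentation ideal. The graded pieces are the symmetric powers of $A\otimes V$. Although $A[V]$ is a Hopf algebra, as a functor of $V$ it is pinned down by a property in which no product appears:
\begin{enumerate}[label=($\dagger$)]
\item If $\Phi$ is a functor from lattices to $A$-modules, then each element of $\Phi(\Z)$ is the image of $[1]\in A[\Z]$ under exactly one natural transformation $A[V]\to\Phi(V)$.
\end{enumerate}

The Hochschild homology of a map of simplicial commutative rings $R\to B$ has a filtration of the same shape. This is the HKR filtration, whose graded pieces $\LOmega^n_{B/R}[n]$ are the derived symmetric powers of the shifted cotangent complex. Raksit proved that the filtered object $\HH_\fil(B/R)$ is initial among filtered simplicial commutative $R$-algebras with a filtered circle action and a map from $B$ \cite[Theorem 1.2.3]{Rak}. From this he obtained the filtrations relating negative cyclic and periodic cyclic homology to derived de Rham cohomology \cite[Theorem 1.2.1]{Rak}.

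The purpose of this paper is to remove both the multiplication and the circle action from the characterization. In \S\ref{in-univ} we say exactly which functors have an HKR filtration, and single out Hochschild homology among them by an analogue of ($\dagger$). In \S\ref{in-class} we explain that the analogy comes from an equivalence of categories.

\subsection{The universal property}\label{in-univ}

We use the following notions, made precise in \S\ref{th-def}.
\begin{itemize}
\item A \emph{theory} $M$ assigns a complex of $B$-modules $M(B/R)$ to each polynomial $A$-algebra $R$ and polynomial $R$-algebra $B$. It is functorial in the pair $R\to B$ and compatible with base change in $R$. A grading on $B$ then induces one on $M(B/R)$.
\item A \emph{$\Pone$-theory} is a theory for which the fiber of $M(B[x]/R)$ at $x=0$ has only weights $0$ and $1$, where $x$ has weight $1$. For a theory that localizes in the Zariski topology, this says that $\Gm$ acts trivially on the cohomology of $\Pone_B$.
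\end{itemize}
Hochschild homology is a $\Pone$-theory, and the tautological line bundle gives a class $\ch\in\pi_0\HH(\B\Gm)$.

\begin{theorem}[see \S\ref{un}]\label{thm-univ}
Let $M$ be a theory over $A$.
\begin{enumerate}
\item\label{thm-univ-fil} $M$ is a $\Pone$-theory if and only if it has a complete $\Z_{\ge0}$-indexed filtration with
\[
\gr^nM\simeq\Omega^n[n]\otimes_AW_n\qquad\text{for some }W_n\in\Mod_A .
\]
The filtration is then unique, and every map of $\Pone$-theories lifts uniquely to a filtered map. For each map of simplicial commutative $A$-algebras $R\to B$ one obtains a complete filtered $B$-module $M_\fil(B/R)$ with graded pieces $\LOmega^n_{B/R}[n]\otimes_AW_n$.
\item\label{thm-univ-hh} For $M=\HH$ we have $W_n\simeq A$, and $M_\fil$ is HKR-filtered Hochschild homology.
\item\label{thm-univ-init} If $M$ is a $\Pone$-theory, then evaluation on $\ch$ is an equivalence
\[
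\RHom(\HH,M)\xrightarrow{\ \sim\ }M(\B\Gm).
\]
Thus HKR-filtered Hochschild homology is the initial $\Pone$-theory with a class on $\B\Gm$.
\end{enumerate}
\end{theorem}

With $A=\Z$, the theorem concerns functors on all maps of simplicial commutative rings, which is the range of \cite[Theorem 1.2.1]{Rak}. Statement (\ref{thm-univ-fil}) extends the first part of that theorem from Hochschild homology to the largest possible class of theories. The filtrations in its second part also extend. Call a $\Pone$-theory \emph{even} if every $W_n$ is discrete. Any circle action on an even theory yields complete filtrations on the fixed points and the Tate construction, whose graded pieces are derived de Rham cohomology with coefficients in the $W_n$ (Proposition~\ref{circle}).

\begin{remark}
Raksit's universal property holds for one algebra at a time, and its targets are highly structured. Theorem~\ref{thm-univ}(\ref{thm-univ-init}) concerns natural transformations, and its targets are only modules. Neither statement is a formal consequence of the other. The $\Pone$-condition cannot be dropped from (\ref{thm-univ-init}); see Remark~\ref{sharp}.
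\end{remark}

\subsection{The classification}\label{in-class}

Theorem~\ref{thm-univ} describes the maps out of one even theory. In fact we can describe all even theories and all maps between them. For a lattice $V$, let $T_V=\Spec A[V]$. Call a functor $\Phi$ from lattices to ordinary $A$-modules \emph{symmetrically filtered} if it has a complete filtration by subfunctors $\Phi=F^0\Phi\supseteq F^1\Phi\supseteq\cdots$ with $\gr^n\Phi(V)\cong\Sym^n(V)\otimes W_n$ for some $A$-modules $W_n$.

\begin{theorem}[see \S\ref{ev-class}]\label{thm-class}
Let $A$ be any commutative ring. Restriction to $R=A$, followed by
\[
M\longmapsto\Phi_M,\qquad\Phi_M(V)=\pi_0M(\B T_V),
\]
gives equivalences between the following $\infty$-categories:
\begin{enumerate}
\item even theories;
\item functors assigning to each finitely generated polynomial $A$-algebra $B$ a connective $B$-module $M(B)$, such that $\pi_nM(B)\cong\Omega^n_{B/A}\otimes_AW_n$ naturally in $B$ for some $A$-modules $W_n$;
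\item the ordinary category of symmetrically filtered functors.
\end{enumerate}
These equivalences also identify the spaces of multilinear maps $M_1\otimes\dots\otimes M_r\to N$. They take Hochschild homology with its HKR filtration to the completed group ring with its augmentation filtration.
\end{theorem}

So any extension problem among the functors $\Omega^n[n]$ is equivalent to one about symmetric powers of lattices. Here is an application. Suppose that $A$ is local with residue field $k$ of characteristic $p$, and that $W_n=A$ for all $n$. After base change to $k$, the first $k$-invariants of $M$ that can be nonzero are classes $\kappa_n(M)\in\Ext^p(\Omega^n,\Omega^{n+p-1})$ (Construction~\ref{kappa}).

\begin{theorem}[see \S\ref{ev-rigid}]\label{thm-rigid}
Let $A$ be a local ring with residue field $k$. Let $M$ be a functor as in Theorem~\ref{thm-class}(b), with $\pi_nM(B)\cong\Omega^n_{B/A}$ for all $n$.
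\begin{enumerate}
\item If $k$ has characteristic zero, then $M\simeq\HH$.
\item If $k$ has characteristic $p$, then $M\simeq\HH$ if and only if $\kappa_n(M)\ne0$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

The corresponding local-to-global statement fails over $\Z$ (Example~\ref{genus}).

\subsection{Outline}

In \S\ref{th} we define theories and construct a canonical filtration on each of them. The main computation is in \S\ref{op}: natural maps into differential forms are detected on the nonconnective ring $A\oplus A[-1]$. Theorem~\ref{thm-univ} is proved in \S\ref{un}. In \S\ref{ev} we compare extension groups of theories with those of functors on lattices, and deduce Theorems~\ref{thm-class} and~\ref{thm-rigid}.

\subsection{Related work}

The filtrations on negative cyclic and periodic cyclic homology are due to Bhatt--Morrow--Scholze \cite{BMS} in the $p$-complete setting, and to Antieau \cite{Ant19} in general. The filtered circle was found by Raksit and, independently, by Moulinos--Robalo--To\"en \cite{MRT}. Raksit's universal property is taken up further in \cite{Ant25,BHK}, still for algebras with a circle action. Multiplicative variants of Hochschild homology with the same graded pieces, attached to formal groups, are constructed in \cite{MRT,Mou24a}. The HKR filtration does not split in characteristic $p$, by Antieau--Bhatt--Mathew \cite{ABM}, and Mundinger \cite{Mun} described its first differential.

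Several ideas used below come from elsewhere.
\begin{itemize}
\item Our canonical filtration is a deformation to the normal cone. For the relation of that construction to the HKR filtration, see \cite{Mou24a,Mou24b}.
\item Operations from Hochschild homology to itself are studied in \cite{Wah,Kla,Ram}. In particular, Klamt reduces formal operations for commutative algebras to the Hochschild homology of $H^*(S^1)$. The method of \S\ref{op} is close to this, and to the Yoneda lemma for strict polynomial functors \cite{FS}.
\item The three theorems have models in other subjects, which we do not use: Snaith's theorem and its motivic forms \cite{Sna,AI}; Vishik's description of operations between oriented theories by their values on products of projective spaces \cite{Vis}; and the uniqueness theorem of Adams--Priddy \cite{AP}.
\end{itemize}

\subsection{Notation and terminology}

We work with $\infty$-categories and homological indexing. Tensor products are derived, and $\Mod_A$ is the derived $\infty$-category of $A$. We write $\RHom$ for mapping complexes and $\Ext^j=\pi_{-j}\RHom$. Filtrations are decreasing. We identify graded modules with quasi-coherent sheaves on $\B\Gm$ \cite{Mou21}, and filtered modules with graded $A[\tau]$-modules, where $\tau$ has weight $-1$ \cite[Proposition 3.2.9]{Rak}.

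We use nonconnective derived commutative rings, their cotangent complexes, and the derived symmetric powers $\LSym^d$ as in \cite[\S4]{Rak}. A functor between stable $\infty$-categories is \emph{$n$-excisive} if it takes strongly cocartesian cubes indexed by the subsets of $\{0,\dots,n\}$ to cartesian (equivalently, cocartesian) cubes. The functor $\LSym^d$ is $d$-excisive. Degrees of excision add under tensor products and multiply under composition. For connective $X$ there are d\'ecalage equivalences \cite[Proposition 25.2.4.2]{SAG}
\[
\LSym^d(X[1])\simeq\mathrm L\Lambda^d(X)[d],\qquad\LSym^d(X[2])\simeq\mathrm L\Gamma^d(X)[2d].
\]

Finally, we often use that if $\lambda$ is left adjoint to $\rho$, then precomposition with $\rho$ is left adjoint to precomposition with $\lambda$.

\section{Theories}\label{th}

Compatibility with base change allows a functor to be applied to algebraic families of ring maps. In \S\ref{th-def} we use this to produce gradings and to state the $\Pone$-condition. In \S\ref{th-fil} we use it to produce a filtration.

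\subsection{Definitions}\label{th-def}

\begin{notation}
A \emph{pair} is a map $R\to B$ of simplicial commutative $A$-algebras. It is \emph{polynomial} if $R$ is a finitely generated polynomial $A$-algebra and $B$ is a finitely generated polynomial $R$-algebra. Polynomial pairs form an ordinary category $\mathcal P$, and they are compact projective generators of the $\infty$-category of pairs. A functor $\mathcal P\to\Mod_A$ therefore has a unique extension to all pairs that preserves sifted colimits. We denote the extension by the same symbol.

Let $\cO$ be the functor $(R\to B)\mapsto B$, and put
\[
\cM=\Mod_\cO(\Fun(\mathcal P,\Mod_A)),
\]
with the pointwise t-structure and tensor product. It contains the functors $\Omega^n$ of relative differential forms. We write $L=\Omega^1$, so that $\Omega^n[n]\simeq\LSym^n(L[1])$. Let $\cM^\abs$ be defined in the same way using only pairs with $R=A$. There is a restriction functor $\cM\to\cM^\abs$.
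\end{notation}

\begin{definition}
A \emph{theory} is an object $M\in\cM$ such that
\[
R'\otimes_RM(B/R)\to M((R'\otimes_RB)/R')
\]
is an equivalence for every polynomial pair $R\to B$ and every map $R\to R'$ of finitely generated polynomial $A$-algebras. The same then holds for all pairs and all $R'$, since both sides preserve sifted colimits.
\end{definition}

\begin{construction}\label{grading}
Let $R\to B$ be a $\Z^r$-graded pair, and let $T=\Gm^r$. The coaction makes $(R\to B)\otimes_A\cO(T^\bullet)$ a cosimplicial pair, whose structure maps are base changes along those of $\cO(T^\bullet)$. A theory $M$ takes it to a quasi-coherent sheaf on $\B T$. In this way $M(B/R)$ becomes a graded $B$-module, naturally in $M$ and in the graded pair.

If the weights of the pair are nonnegative, the coaction factors through $A[u_1,\dots,u_r]$. Then $M(B/R)$ has nonnegative weights too, and scaling by $u$ acts on weight $d$ as $u^d$. This remains true after specializing some of the $u_i$ to zero.
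\end{construction}

\begin{notation}\label{fiber}
For a theory $M$ and a free $R$-module $E$ placed in weight one, put
\[
G(E)=R\otimes_{\Sym_R(E)}M(\Sym_R(E)/R)=\bigoplus_{n\ge0}G_n(E).
\]
This is functorial in $(R,E)$ and compatible with base change. The module $G(A^m)$ has a finer grading by $\Z_{\ge0}^m$. For $J\subseteq\{1,\dots,m\}$, the retract $G(A^J)$ is the sum of the weight spaces supported on $J$, by Construction~\ref{grading}.
\end{notation}

\begin{definition}
A theory $M$ is a \emph{$\Pone$-theory} if, for every polynomial pair $R\to B$, the graded module $B\otimes_{B[x]}M(B[x]/R)$ is concentrated in weights $0$ and $1$. Here $x$ has weight one and maps to zero in $B$. The \emph{coefficients} of $M$ are $W_n=G_n(A^n)[-n]$. We call $M$ \emph{even} if they are all discrete.
\end{definition}

\begin{remark}
The condition says that multiplication by $x$ is an equivalence between consecutive positive weights of $M(B[x]/R)$. Equivalently, $M(B[x]/R)\to M(B[x]/R)[x^{-1}]$ is an equivalence in positive weights. If $M$ commutes with localization, the standard cover of $\Pone_B$ shows that this holds exactly when $\mathrm R\Gamma(\Pone_B,M)$ has only weight zero. This explains the name; we do not assume that $M$ commutes with localization.
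\end{remark}

\begin{example}\label{examples}
Each $\Omega^n\otimes_AW$ is a $\Pone$-theory.

Let $H_m$ be the theory $B^{\otimes_R(m+1)}$, with $B$ acting on the first factor. For a pointed simplicial finite set $K$, the higher Hochschild homology $H^K=|B^{\otimes_RK_\bullet}|$ is a geometric realization of theories $H_m$. It has $G(E)\simeq\LSym(E\otimes\widetilde C_*(K))$.

For $K=S^1$ we get $\HH$. It is a $\Pone$-theory, because $\HH(B[x]/R)\simeq\HH(B/R)\otimes_A\HH(A[x]/A)$ and the fiber of the second factor is $A\oplus A[1]$, in weights $0$ and $1$. Its coefficients are $W_n\simeq A$.
\end{example}

\subsection{The canonical filtration}\label{th-fil}

\begin{construction}\label{canonical}
Let $M$ be a theory and let $B=R[x_1,\dots,x_m]$. Let $I$ be the kernel of $B\otimes_RB\to B$. The extended Rees algebra $B'=\bigoplus_{n\in\Z}I^n$, where $I^n$ is the unit ideal for $n\le0$, is an augmented graded $B[\tau]$-algebra. It is polynomial on the elements $1\otimes x_i-x_i\otimes1$ of weight one, and it depends functorially on the pair $R\to B$. Hence
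\[
B[\tau]\otimes_{B'}M(B'/B[\tau])
\]
defines a filtered object $F^\star M$ of $\cM$. Base change along $\tau\mapsto1$ identifies its underlying object with $M$. Base change along $\tau\mapsto0$ gives a natural equivalence
\[
\gr^nM(B/R)\simeq G_n(\Omega^1_{B/R}).
\]
The coordinates $x_i$ also give an equivalence, which is not natural,
\[
F^nM(B/R)\simeq B\otimes_A\bigoplus_{d\ge n}G_d(A^m).
\]
In particular $F^0M\simeq M$. We call $F^\star M$ the \emph{canonical filtration}.
\end{construction}

\begin{lemma}\label{squarefree}
Let $M$ be a $\Pone$-theory. Then $F^nM$ vanishes on polynomial pairs of relative dimension less than $n$, and
\[
\pi_j\gr^nM\cong\Omega^n\otimes_A\pi_jG_n(A^n)\qquad(j\in\Z).
\]
\end{lemma}

\begin{proof}
All weights of $G(A^m)$ lie in $\{0,1\}^m$. So $G_n(A^m)\simeq0$ for $m<n$, which gives the first claim, and $G_n(A^n)$ has the single weight $(1,\dots,1)$.

Put $P=\pi_jG_n$. Polynomial rings are flat over $A$, so $P(R\otimes_AE)\cong R\otimes_AP(E)$. Let $E$ be a finite free $R$-module. For $w\in P(A^n)$ and $e_1,\dots,e_n\in E$, let $w(e_1,\dots,e_n)\in P(E)$ be the image of $w$ under the map $A^n\to E$ given by the $e_i$. For generic vectors $e_i$, this is a polynomial in their coordinates. It is homogeneous of degree one in each $e_i$, because $w$ has weight $(1,\dots,1)$. Hence it is multilinear. It vanishes when two of the $e_i$ are equal, since the map then factors through $A^{n-1}$. We obtain a natural map
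\[
\Lambda^n(E)\otimes_AP(A^n)\to P(E).
\]
For $E=A^m$, both sides are sums of weight spaces indexed by the $n$-element subsets $J$. On each of them the map is the identity of $P(A^J)$, by Notation~\ref{fiber}. So the map is an isomorphism. Now take $E=\Omega^1_{B/R}$.
\end{proof}

\section{Natural operations}\label{op}

We now compute maps from a theory into $\Omega^n[n]$. In \S\ref{op-test} we treat targets built from symmetric powers of $\Omega^1$, where there is an adjunction, and pass to exterior powers by excision. In \S\ref{op-val} we evaluate the resulting formula.

\subsection{Testing on square-zero extensions}\label{op-test}

\begin{notation}\label{ME}
For $E\in\Mod_A$, give the trivial square-zero extension $A\oplus E$ the grading with $E$ in weight one, and put $\cot(E)=A\otimes_{A\oplus E}L_{(A\oplus E)/A}$.

Let $E$ be finite free. For a pair $x=(R\to S)$, let $\rho x=(R\to S\otimes_A(A\oplus E))$. For a theory $M$, define
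\[
M_E(x)=A\otimes_{A\oplus E}M(\rho x).
\]
This is a graded theory, $M_E=\bigoplus_{n\ge0}M_{E,n}$. We have
\[
L_E\simeq L\oplus(\cot(E)\otimes_A\cO),\qquad(H_m)_E\simeq(A\oplus E)^{\otimes m}\otimes_AH_m.
\]
Call a theory \emph{monomial} if it is a finite tensor product $\bigotimes_s\LSym^{d_s}(L[j_s])$ with $j_s\ge1$. For such a theory, $M_E$ is obtained by substituting $L_E$ for $L$.
\end{notation}

\begin{lemma}\label{adjunction}
Let $M$ be a theory, $E$ a finite free $A$-module, and $W\in\Mod_A$. There is an equivalence, natural in all three,
\[
\RHom(M,\Sym^n(L\otimes E^\vee)\otimes W)\simeq\RHom(M_{E,n},\cO\otimes W).
\]
If $M$ is monomial, the same holds in $\cM^\abs$, compatibly with restriction.
\end{lemma}

\begin{proof}
The functor $\rho$ has the left adjoint
\[
\lambda(R\to B)=\bigl(R\to\LSym_B(L_{B/R}\otimes E^\vee)\bigr),
\]
and both functors preserve sifted colimits. Put $D=\cO\circ\lambda=\bigoplus_nD_n$, where $D_n=\Sym^n(L\otimes E^\vee)$. Precomposition with $\rho$ and with $\lambda$ are symmetric monoidal, and the inclusion $\cO\to D$ is adjoint to the projection $\cO\circ\rho\to\cO$. Passing to modules gives, in both $\cM$ and $\cM^\abs$, an equivalence
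\[
\RHom(M,D\otimes W)\simeq\RHom(M_E,\cO\otimes W),\qquad y\mapsto y^\flat.
\]
The map $y^\flat_x$ is induced by $y_{\rho x}$ followed by the counit $\epsilon:D(\rho x)\to S$.

It remains to match the summands. Let $e_n$ and $\mathrm{pr}_n$ be the idempotents cutting out $D_n$ and $M_{E,n}$. Write $x[u]$ for $(R[u]\to S[u])$ when working in $\cM$, and for $(A\to S[u])$ when working in $\cM^\abs$. Let $\sigma:\rho x\to\rho(x[u])$ be the map that multiplies $E$ by $u$. The composite $\epsilon\circ D(\sigma)$ is $u^n\epsilon$ on $D_n$. By naturality of $y$, the coefficient of $u^n$ in
\[
y^\flat_{x[u]}\circ\sigma_*:M_E(x)\to S[u]\otimes W
\]
is therefore $(e_ny)^\flat_x$.

On the other hand, $\sigma_*$ acts on $M_{E,n}(x)$ as $u^n$ times the map induced by $x\to x[u]$. In $\cM$ this is the definition of the grading. In $\cM^\abs$ it follows from the formula for $L_E$: the map $\sigma$ commutes with the units and augmentations, so it respects the two summands, and it scales the second according to weight. By naturality of $y^\flat$, the coefficient of $u^n$ is thus also $y^\flat_x\circ\mathrm{pr}_n$.

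These identifications are natural in $x$, so $(e_ny)^\flat\simeq y^\flat\circ\mathrm{pr}_n$. Shifting $W$, we see that $\flat$ intertwines the two idempotents on all homotopy groups. Hence the natural composite
\[
\RHom(M,D_n\otimes W)\to\RHom(M,D\otimes W)\simeq\RHom(M_E,\cO\otimes W)\to\RHom(M_{E,n},\cO\otimes W)
\]
is an equivalence.
\end{proof}

\begin{lemma}\label{into-O}
For a theory $X$, we have $\RHom(X,\cO\otimes W)\simeq\RHom_A(X(A/A),W)$. The same holds in $\cM^\abs$ if $X=U\otimes_A\cO$ with $U\in\Mod_A$.
\end{lemma}

\begin{proof}
The second statement holds because $A$ is the initial polynomial $A$-algebra. For the first, note that $(R\to S)\mapsto S$ is left adjoint to $S\mapsto(S\to S)$, and that $\cO\otimes W$ factors through the former. So maps $X\to\cO\otimes W$ may be computed on the pairs $S\to S$. There $X(S/S)\simeq S\otimes_AX(A/A)$, and the second statement applies.
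\end{proof}

\begin{construction}\label{cube}
Let $J\mapsto E_J$, for $J\subseteq\{0,\dots,n\}$, be the strongly cocartesian cube in $\Mod_A$ with $E_\emptyset=A[-1]$ and $E_{\{j\}}=0$. For nonempty $J$, the module $E_J$ is free of rank $|J|-1$. For a theory $M$, put
\[
\mu_n(M)=\lim_{J\ne\emptyset}M_{E_J,n}(A/A)\in\Mod_A.
\]
\end{construction}

\begin{proposition}\label{yoneda}
For a theory $M$ and $W\in\Mod_A$, there is a natural equivalence
\[
\RHom(M,\Omega^n[n]\otimes W)\simeq\RHom_A(\mu_n(M),W).
\]
\end{proposition}

\begin{proof}
The dual cube is again strongly cocartesian, and its final vertex is $A[1]$. As $\LSym^n$ is $n$-excisive, we get
\[
\Omega^n[n]\simeq\LSym^n(L[1])\simeq\colim_{J\ne\emptyset}\Sym^n(L\otimes E_J^\vee).
\]
The colimit is finite, so it commutes with $\RHom(M,-)$. Now apply Lemmas~\ref{adjunction} and~\ref{into-O}.
\end{proof}

\subsection{Operations on differential forms}\label{op-val}

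\begin{notation}
Let $\ell=\cot(A[-1])[1]$, a graded $A$-module in positive weights. Put $d_1=0$. For $n\ge2$, put $d_n=p$ if $n$ is a power of a prime $p$, and $d_n=1$ otherwise.
\end{notation}

\begin{lemma}\label{ell}
We have $\ell_n\simeq A\otimes_\Z\Z/d_n$. In particular $\ell_1\simeq A$, and each $\ell_n$ is perfect with Tor-amplitude in $[0,1]$.
\end{lemma}

\begin{proof}
By base change we may take $A=\Z$. The fiber of the cotangent complex at the augmentation preserves colimits of augmented algebras. So $\ell$ is this fiber for $\Gamma=\Z\otimes_{\Z\oplus\Z[-1]}\Z$. The bar complex shows that $\Gamma$ is discrete, of rank one in each weight $n\ge0$, with the shuffle product. Thus $\Gamma$ is the divided power algebra on one generator.

After localizing at $p$, it has generators $x_i=\gamma_{p^i}$ for $i\ge0$, and relations $x_i^p-c_ipx_{i+1}$ with units $c_i$. The relations form a regular sequence, and their linear terms are $-c_ipx_{i+1}$. So $\ell\otimes\Z_{(p)}$ is $\Z_{(p)}$ in weight one, is $\Z/p$ in the weights $p^i>1$, and vanishes in all other weights. Finally $\pi_0\ell_1=\Gamma_1=\Z$.
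\end{proof}

\begin{proposition}\label{values}
Let $n\ge0$.
\begin{enumerate}
\item\label{values-mon} $\mu_n(\bigotimes_s\LSym^{d_s}(L[j_s]))$ is the weight $n$ part of $\bigotimes_s\LSym^{d_s}(\ell[j_s-1])$. This is compatible with permutations of the factors and with multiplication of symmetric powers.
\item\label{values-H} $\mu_n(H_m)[n]$ is a free $A$-module of rank $\binom mn$.
\item\label{values-zero} If $M$ is a theory with $G_d\simeq0$ for all $d\le n$, then $\mu_n(M)\simeq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a functor from $\Mod_A$ to nonnegatively graded modules \emph{tame} if its weight $n$ part is $n$-excisive for every $n$. Tame functors are closed under colimits, shifts and tensor products. They are also closed under $\LSym^d$, since the weight $n$ part of $\LSym^d(\bigoplus_iX_i)$ is a sum of terms $\bigotimes_i\LSym^{a_i}(X_i)$ with $\sum_iia_i=n$. The bar resolution of $A\oplus E$ by free augmented algebras expresses $\cot(E)$ as a geometric realization of iterates of $\bigoplus_{d\ge1}\LSym^d$ applied to $E$. Hence $\cot$ is tame.

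The formulas of Notation~\ref{ME} therefore define tame functors of $E\in\Mod_A$. In these cases the limit in Construction~\ref{cube} is the value of the same formula at $E=A[-1]$. This proves (\ref{values-mon}) and (\ref{values-H}).

For (\ref{values-zero}), let $E$ be finite free. Resolve $A\oplus E$ by graded polynomial algebras $\Sym(E_\bullet)$ with generators in positive weights. Then $M_E(A/A)$ is a geometric realization of the modules $\bigoplus_{d>n}G_d(E_\bullet)$. These lie in weights greater than $n$.
\end{proof}

\begin{corollary}\label{ff}
The functor $\Mod_A\to\cM$, $W\mapsto\Omega^n\otimes W$, is fully faithful.
\end{corollary}

\begin{proof}
We have $\mu_n(\Omega^n[n])\simeq\LSym^n(\ell_1)\simeq A$. The natural map $W\to\RHom(\Omega^n,\Omega^n\otimes W)\simeq W$ is thus multiplication by an element $a\in A$. Evaluation on $dx_1\cdots dx_n$ shows that it is injective for every discrete $W$. Taking $W=A/(a)$, we see that $a$ is a unit.
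\end{proof}

\begin{example}
Over $\mathbb F_p$, the groups $\Ext^j(\Omega^1,\Omega^p)$ are one-dimensional for $j=p-1,p$ and vanish otherwise. These are the degrees of the operation $V$ and of the differential $d_p$ in \cite{Mun}.
\end{example}

We end the section by measuring what is lost when the base ring is held fixed.

\begin{notation}
For a sequence $\alpha=(\alpha_1,\dots,\alpha_r)$ of nonnegative integers, put $S^\alpha=\bigotimes_s\Omega^{\alpha_s}[\alpha_s]$. Call a map of mapping complexes \emph{good} if its cofiber has homotopy only in degrees $\le-2$. Equivalently, it is bijective on $\Ext^j$ for $j\le1$ and injective on $\Ext^2$. Good maps are closed under extensions, under limits, and under $\RHom_A(U,-)$ for connective $U$.
\end{notation}

\begin{proposition}\label{good-abs}
Let $N=\Omega^n[n]\otimes W$ with $W$ discrete. Then $\RHom_\cM(S^\alpha,N)\to\RHom_{\cM^\abs}(S^\alpha,N)$ is good.
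\end{proposition}

\begin{proof}
By Lemma~\ref{adjunction} and the proofs of Propositions~\ref{yoneda} and~\ref{values}, both complexes can be written as $\RHom(X,\cO\otimes W)$, compatibly with restriction. Here $X$ is the weight $n$ part of
\[
\bigotimes_s\LSym^{\alpha_s}(\ell\otimes\cO\oplus L[1]).
\]
This is a finite sum of terms $U\otimes S^\beta$ with $U$ connective. Let $b=\sum_s\beta_s$. By Lemma~\ref{into-O}, a term with $b=0$ contributes equally to both sides, and a term with $b>0$ contributes nothing in $\cM$. In $\cM^\abs$, a term with $b\ge2$ contributes only in degrees $\le-2$, because it is $2$-connective.

For $b=1$ we get the same bound once we know that every natural derivation $\partial:B\to B\otimes_AW$ of polynomial $A$-algebras is zero. Such a derivation is determined by $f=\partial(x)\in W[x]$, and $f(xy)=xf(y)+yf(x)$. Comparing the coefficients of $x^iy^i$ for each $i$ gives $f=0$.
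\end{proof}

\section{HKR-filtered Hochschild homology}\label{un}

This section proves Theorem~\ref{thm-univ}. The filtration is treated in \S\ref{un-fil}. In \S\ref{un-tori} we evaluate theories on tori and their classifying stacks, which leads to the universal property in \S\ref{un-init}. Circle actions are discussed in \S\ref{un-circle}.

\subsection{The HKR filtration}\label{un-fil}

\begin{proof}[Proof of Theorem~\ref{thm-univ}(\ref{thm-univ-fil}) and (\ref{thm-univ-hh})]
Let $M$ be a $\Pone$-theory. By Lemma~\ref{squarefree}, its canonical filtration is finite on each polynomial pair, hence complete. The same lemma shows that each homotopy object of $\gr^nM$ lies in the image of $W\mapsto\Omega^n\otimes W$. This functor is fully faithful (Corollary~\ref{ff}), t-exact, and preserves colimits. Its image therefore contains the bounded truncations of $\gr^nM$, then their colimits $\tau_{\le j}\gr^nM$, and finally the limit of this Postnikov tower. So $\gr^nM\simeq\Omega^n[n]\otimes W_n$, and applying $G_n(A^n)$ identifies $W_n$ with the $n$-th coefficient of $M$.

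Conversely, suppose that $M$ has some complete filtration with such graded pieces. On pairs of bounded relative dimension, $F^nM$ is a finite extension of theories $\Omega^d\otimes W$ with $d\ge n$. Hence $F^nM$ is a $\Pone$-theory with $G_d\simeq0$ for $d<n$. In particular $M$ is a $\Pone$-theory. If $M'$ is filtered in the same way, then
\[
\RHom(F^nM,M'/F^nM')\simeq0
\]
by Propositions~\ref{yoneda} and~\ref{values}(\ref{values-zero}). So every map $M\to M'$ lifts uniquely to a filtered map. Applied to the identity, this shows that the filtration is unique.

For an arbitrary pair, define $M_\fil(B/R)$ to be the completion of $F^\star M(B/R)$. It has the stated graded pieces. If all $W_n$ are connective, then $F^nM$ is $n$-connective on every pair, so completion changes nothing. If $M$ is even, the filtration on polynomial pairs is the Postnikov filtration. For $M=\HH$, which is even by Example~\ref{examples}, this is the HKR filtration \cite[Remark 6.2.10]{Rak}.
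\end{proof}

\subsection{Evaluation on tori}\label{un-tori}

\begin{notation}
Let $\Lat$ be the category of lattices and let $\cF=\Fun(\Lat,\Mod_A)$, with the pointwise t-structure and tensor product. We write $\Sym^n$, $\Lambda^n$ and $\Ten^n$ for the symmetric, exterior and tensor powers of $V\mapsto A\otimes V$. Let $Z_\bullet$ be the reduced free abelian group on the simplicial circle, so that $Z_q\cong\Z^q$. For $\Phi\in\cF$, put
\[
(\BAR\Phi)(V)=|\Phi(V\otimes Z_\bullet)|,\qquad(\COBAR\Phi)(V)=\Tot\Phi(V\otimes Z_\bullet^\vee).
\]
\end{notation}

\begin{lemma}\label{bar}
The functor $\BAR$ is symmetric monoidal and left adjoint to $\COBAR$. The two restrict to inverse autoequivalences of the full subcategory of functors of finite degree. Moreover $\BAR(\Sym^n\otimes W)\simeq\Lambda^n[n]\otimes W$.
\end{lemma}

\begin{proof}
Geometric realizations are sifted, so $\BAR$ is symmetric monoidal. The adjunction comes from those between $-\otimes Z_q^\vee$ and $-\otimes Z_q$. Both functors preserve the property of having degree $\le n$. By \cite[Propositions 4.2.14 and 4.2.15]{Rak}, functors of finite degree on $\Lat$ are the same as functors on $\Mod_\Z$ that preserve sifted colimits and are $n$-excisive for some $n$. In these terms $\BAR$ is precomposition with the shift $[1]$, which is invertible. The last formula is d\'ecalage.
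\end{proof}

\begin{construction}
For $M\in\cM$, let $\Psi_M\in\cF$ be the fiber of $M$ at the identity of a torus:
\[
\Psi_M(V)=A\otimes_{A[V]}M(A[V]/A).
\]
The functor $\Psi$ is symmetric monoidal, preserves colimits and connective objects, and factors through $\cM^\abs$. The map $v\mapsto d\log v$ gives $\Psi_{\Omega^n}\simeq\Lambda^n$. We also have
\[
\Psi_{H_m}(V)\simeq A[V^m],\qquad\Psi_\HH(V)\simeq A\otimes_{A[V]}A\simeq(\BAR A[-])(V).
\]
The simplicial scheme $\Spec A[V\otimes Z^\vee_\bullet]$ is the nerve of $T_V$. For a $\Pone$-theory $M$ we accordingly define
\[
M(\B T_V)=\Tot F^0M_\fil(A[V\otimes Z_\bullet^\vee]/A),
\]
and we write $\B\Gm$ for $\B T_\Z$. By construction, $M(\B T_V)\simeq\lim_n(M/F^n)(\B T_V)$.
\end{construction}

\begin{lemma}\label{BT}
Let $M$ be a $\Pone$-theory that is even or has only finitely many nonzero coefficients. Then passage to fibers gives $M(\B T_V)\simeq(\COBAR\Psi_M)(V)$. In particular, the value of $\Omega^n[n]\otimes W$ on $\B T_V$ is $\Sym^n(V)\otimes W$.
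\end{lemma}

\begin{proof}
For even $M$, the object $\Psi_{F^nM}$ is $n$-connective, so both sides are limits of their values on the $M/F^n$. We may thus assume $M=\Omega^n\otimes W$. Put $V^\bullet=V\otimes Z_\bullet^\vee$. The map in question is the totalization of the augmentation $A[V^\bullet]\to A$, tensored with $\Lambda^n(V^\bullet)\otimes W$. That augmentation is a cosimplicial homotopy equivalence: the invariant integral on $T_V$, which extracts the coefficient of $[0]$, contracts the standard cochain complex. The last claim follows from Lemma~\ref{bar}.
\end{proof}

\subsection{The universal property}\label{un-init}

\begin{lemma}\label{key}
Let $N=\Omega^n\otimes W$ with $W\in\Mod_A$. The map
\[
\RHom_\cM(M,N)\to\RHom_\cF(\Psi_M,\Psi_N)
\]
is an equivalence for every $M$ in the subcategory of $\cM$ generated by the $H_m$ under colimits and shifts.
\end{lemma}

\begin{proof}
We may take $M=H_m$. The functor $A[V^m]$ is free on the functor corepresented by $\Z^m$, so the target is $\Lambda^n(\Z^m)\otimes W$. By Propositions~\ref{yoneda} and~\ref{values}(\ref{values-H}), the source is also a sum of $\binom mn$ copies of $W$. Being natural in $W$, the map is given by a square matrix over $A$. It is therefore enough to prove surjectivity for $W=A$.

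For an $n$-element subset $J\subseteq\{1,\dots,m\}$, the formula
\[
b_0\otimes\dots\otimes b_m\longmapsto\prod_{i\notin J}b_i\cdot\bigwedge_{i\in J}db_i
\]
defines a map $H_m\to\Omega^n$. Its image in $\Lambda^n(\Z^m)$ is the basis element indexed by $J$.
\end{proof}

\begin{construction}
Let $\ch\in\pi_0\HH(\B\Gm)$ be the image of $[1]$ under the unit map
\[
A[\Z]\to(\COBAR\BAR A[-])(\Z)\simeq\HH(\B\Gm).
\]
In other words, we apply $v\mapsto d\log v$ to the tautological cocycle on the nerve of $\Gm$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm-univ}(\ref{thm-univ-init})]
Both sides are limits of their values on the $M/F^n$, so we may assume that $M=\Omega^n\otimes W$. Evaluation on $\ch$ is then the composite
\[
\RHom(\HH,M)\to\RHom(\BAR A[-],\Psi_M)\simeq\RHom(A[-],\COBAR\Psi_M)\simeq M(\B\Gm).
\]
The first map is an equivalence by Lemma~\ref{key}. The other two are given by Lemma~\ref{bar}, and by the derived form of ($\dagger$) together with Lemma~\ref{BT}.
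\end{proof}

\begin{remark}\label{sharp}
Take $A=\Q$ and $M=\Sym^2(\Omega^1)$. This is a theory but not a $\Pone$-theory. Lemmas~\ref{adjunction} and~\ref{into-O}, with $E=\Q$, identify $\RHom(\HH,M)$ with the dual of the weight two part of $\Q\otimes_{\Q\oplus E}\Q$. This dual is $\Q[-2]$. But the value of $M$ on the nerve of $\Gm$ has totalization $\LSym^2(\Q[-1])\simeq0$.
\end{remark}

\subsection{Circle actions}\label{un-circle}

By a \emph{circle action} on a theory $M$ we mean an $R$-linear action of $S^1$ on $M(B/R)$, natural in the pair. It need not be $B$-linear.

\begin{proposition}\label{circle}
Let $M$ be an even theory with a circle action. Then $M_\fil(B/R)$ has a natural filtered circle action in the sense of \cite[\S6.1]{Rak}. There are maps $c_n:W_n\to W_{n+1}$ such that its associated graded is the derived functor of the complex
\[
\Omega^0\otimes W_0\xrightarrow{d\otimes c_0}\Omega^1\otimes W_1\xrightarrow{d\otimes c_1}\Omega^2\otimes W_2\to\cdots.
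\]
Let $C^{\ge\star}$ be the completed derived functor of this complex with its Hodge filtration, and let $C=C^{\ge0}$. For every pair, $M(B/R)^{\mathrm hS^1}$ and $M(B/R)^{\mathrm tS^1}$ have natural complete $\Z$-indexed filtrations, with $i$-th graded pieces $C^{\ge i}[2i]$ and $C[2i]$ respectively.
\end{proposition}

\begin{proof}
On polynomial pairs the filtration is the Postnikov filtration. It inherits a filtered circle action by \cite[Remark 6.1.11]{Rak}, and we extend this action by sifted colimits.

On polynomial pairs the associated graded is an ordinary cochain complex. Its differential $\Omega^n\otimes W_n\to\Omega^{n+1}\otimes W_{n+1}$ is natural and $R$-linear, so it respects the gradings of Construction~\ref{grading}. It therefore sends $x_0\,dx_1\cdots dx_n\otimes w$ to an element of weight $(1,\dots,1)$, which must have the form $dx_0\cdots dx_n\otimes c_n(w)$. By naturality the differential is $d\otimes c_n$.

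It remains to apply \cite[Propositions 6.3.3 and 6.3.7]{Rak}. They concern a filtered circle action on a filtered object whose $n$-th step is $n$-connective for $n\ge0$. They say that the filtered fixed points and Tate construction are complete, and that their graded pieces are obtained from the associated graded complex as in the statement.
\end{proof}

If all the $c_n$ are invertible and $W_0=A$, then $C$ is Hodge-completed derived de Rham cohomology. For $M=\HH$ these are the filtrations of \cite[Theorem 1.2.1(b)]{Rak}. We do not discuss their exhaustiveness.

\section{Even theories}\label{ev}

Lemma~\ref{key} says that tori see all maps from Hochschild homology to differential forms. In \S\ref{ev-ext} we prove the same in low degrees for maps between differential forms. This gives the classification in \S\ref{ev-class}, which is applied in \S\ref{ev-rigid}.

\subsection{Comparison of extension groups}\label{ev-ext}

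\begin{proposition}\label{good-tori}
Let $N=\Omega^n[n]\otimes W$ with $W$ discrete. Then $\RHom_\cM(S^\alpha,N)\to\RHom_\cF(\Psi_{S^\alpha},\Psi_N)$ is good.
\end{proposition}

Put $i=\sum_s\alpha_s$ and $\Sym^\alpha=\bigotimes_s\Sym^{\alpha_s}$, and let $\Sigma_\alpha\subseteq\Sigma_i$ be the Young subgroup. By Lemma~\ref{bar}, the target of the map is $\RHom_\cF(\Sym^\alpha,\Sym^n\otimes W)$. We begin with the case of tensor powers.

\begin{lemma}\label{tensor}
Proposition~\ref{good-tori} holds for $S^\alpha=L[1]^{\otimes i}$.
\end{lemma}

\begin{proof}
Let $Y=\mathrm{fib}(H^{S^3}\to\cO)[-2]$. Since $H_m\otimes H_{m'}\simeq H_{m+m'}$, Lemma~\ref{key} applies to $Y^{\otimes i}$. By Example~\ref{examples}, the $d$-th graded piece of the canonical filtration on $Y^{\otimes i}$ is the sum of the theories
\[
X=\bigotimes_{s=1}^i\bigl(\LSym^{d_s}(L[3])[-2]\bigr),\qquad d_s\ge1,\quad\sum_sd_s=d.
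\]
The first nonzero piece is $L[1]^{\otimes i}$, for $d=i$. So there is a fiber sequence
\[
K\to Y^{\otimes i}\to L[1]^{\otimes i},\qquad K=F^{i+1}(Y^{\otimes i}).
\]

Suppose that some $d_s\ge2$. By Proposition~\ref{values} and d\'ecalage, $\mu_n(X)$ is a summand of $\bigotimes_s\mathrm L\Gamma^{d_s}(\ell)[2d_s-2]$, so it is $2$-connective. Likewise $\Psi_X$ is $\BAR$ of the $2$-connective functor $\bigotimes_s\Gamma^{d_s}[2d_s-2]$. Hence both $\RHom(X,N)$ and $\RHom(\Psi_X,\Psi_N)$ have homotopy only in degrees $\le-2$.

The connectivity of $F^d(Y^{\otimes i})$ tends to infinity with $d$, by Construction~\ref{canonical}. So the same bounds hold with $K$ in place of $X$. The cofiber of the comparison map for $L[1]^{\otimes i}$ is the fiber of the comparison map for $K$. It therefore has homotopy only in degrees $\le-2$.
\end{proof}

\begin{lemma}\label{lattice}
Let $A\to k$ be a map to a field, and put $P=\Sym^n\otimes k$. Then
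\[
\Ext^j_\cF(\Sym^\alpha,P)\to\Ext^j_\cF(\Ten^i,P)^{\Sigma_\alpha}
\]
is injective for $j\le1$.
\end{lemma}

\begin{proof}
The map $\Ten^i\to\Sym^\alpha$ is surjective, with kernel $K=\sum_{\sigma\in\Sigma_\alpha}(1-\sigma)\Ten^i$. It suffices to show that every $f:K\to P$ extends to $\Ten^i$.

The functor $\Ten^i$ is the quotient of $A[V^i]$ that imposes additivity in each variable. So $\Hom(\Ten^i,P)$ is the space of homogeneous polynomials of degree $n$ in $k[x_1,\dots,x_i]$ that are additive in each variable. It has a basis of monomials $x_1^{q_1}\cdots x_i^{q_i}$, with each $q_s$ a power of the characteristic exponent of $k$. The group $\Sigma_\alpha$ permutes this basis.

The formula $z(\sigma)=f\circ(1-\sigma)$ defines a $1$-cocycle with values in this permutation module. By Shapiro's lemma, $z$ is a coboundary if the following holds: for each basis monomial $\nu$ and each $\sigma$ fixing $\nu$, the coefficient of $\nu$ in $z(\sigma)$ is zero. This coefficient is additive in $\sigma$, and the stabilizer of $\nu$ is generated by transpositions. So we may take $\sigma=(s\,t)$.

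The polynomial $z(\sigma)$ then vanishes on setting $x_s=x_t$. No other basis monomial has the same image as $\nu$ under this substitution, because $q+q'=2q''$ forces $q=q'=q''$ for powers of one prime. Hence the coefficient is zero. We conclude that $z(\sigma)=g\circ(1-\sigma)$ for some $g:\Ten^i\to P$ and all $\sigma$. This $g$ extends $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{good-tori}]
Suppose first that $W=k$ is a residue field of $A$. Consider the commutative square
\[
\begin{array}{ccc}
\Ext^j_\cM(S^\alpha,N)&\longrightarrow&\Ext^j_\cM(L[1]^{\otimes i},N)^{\Sigma_\alpha}\\
\downarrow&&\downarrow\\
\Ext^j_\cF(\Sym^\alpha,\Sym^n\otimes k)&\longrightarrow&\Ext^j_\cF(\Ten^i,\Sym^n\otimes k)^{\Sigma_\alpha}.
\end{array}
\]
By Lemma~\ref{ell}, we have $\ell\otimes k\simeq Y_0\oplus Y_1[1]$ for graded vector spaces $Y_0$ and $Y_1$. So
\[
\pi_j\LSym^d(\ell\otimes k)\cong\Sym^{d-j}(Y_0)\otimes\Lambda^j(Y_1).
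\]
It follows that $(\ell\otimes k)^{\otimes i}\to\bigotimes_s\LSym^{\alpha_s}(\ell\otimes k)$ is surjective on every $\pi_j$, and that for $j\le1$ it is the projection onto the $\Sigma_\alpha$-coinvariants. By Propositions~\ref{yoneda} and~\ref{values}, the top map of the square is thus always injective, and is bijective for $j\le1$. By Lemma~\ref{tensor}, the right map is bijective for $j\le1$ and injective for $j=2$. By Lemma~\ref{lattice}, the bottom map is injective for $j\le1$. Hence the left map is bijective for $j\le1$ and injective for $j=2$, as required.

We pass to general $W$ by Nakayama's lemma. The functor $\Mod_A\to\cF$, $W\mapsto\Sym^n\otimes W$, is t-exact and preserves limits and colimits. So it has a right t-exact left adjoint $\mu'_n$. The comparison maps for $S^\alpha$ and for $L[1]^{\otimes i}$ are natural in $W\in\Mod_A$. They are therefore induced by maps of connective $A$-modules
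\[
\phi:\mu'_n(\Sym^\alpha)\to\mu_n(S^\alpha),\qquad\phi':\mu'_n(\Ten^i)\to\mu_n(L[1]^{\otimes i}).
\]
The targets are perfect, by Lemma~\ref{ell} and Proposition~\ref{values}. We must show that $X=\mathrm{fib}(\phi)$ is $2$-connective, and we know that $X\otimes k$ is $2$-connective for every residue field $k$. Lemma~\ref{tensor}, applied with $W$ injective, shows that $\mathrm{fib}(\phi')$ is $2$-connective.

Choose a complex $Q$ of finite free modules in degrees $0$ and $1$, and a map $Q\to\mu_n(L[1]^{\otimes i})_{\mathrm h\Sigma_\alpha}$ with $1$-connective fiber. This map lifts along $\phi'_{\mathrm h\Sigma_\alpha}$, and the lift again has $1$-connective fiber. So does the truncation map $(\Ten^i)_{\mathrm h\Sigma_\alpha}\to\Sym^\alpha$. Composing, we obtain a map $Q\to\mu'_n(\Sym^\alpha)$ with $1$-connective fiber. Put $X'=\mathrm{fib}(Q\to\mu_n(S^\alpha))$. Then $X'$ is perfect, and $\pi_jX'\to\pi_jX$ is bijective for $j\le0$ and surjective for $j=1$.

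Suppose that the lowest nonzero homotopy group of $X$ were $\pi_jX$ with $j\le1$. Then $X'$ would be $j$-connective, so $\pi_jX'$ and its quotient $\pi_jX$ would be finitely generated. But the fiber of $\pi_jX$ at each residue field $k$ is $\pi_j(X\otimes k)=0$. This contradicts Nakayama's lemma.
\end{proof}

\subsection{The equivalence}\label{ev-class}

We first check that filtrations need not be specified on the lattice side either.

\begin{lemma}\label{intrinsic}
The filtration of a symmetrically filtered functor is determined by the functor. A natural multilinear map $\Phi_1\times\dots\times\Phi_r\to\Phi'$ of such functors takes values in $F^n\Phi'$ whenever one of its arguments lies in $F^n$.
\end{lemma}

\begin{proof}
Let $n\ge1$. The cross effect $\mathrm{cr}_n\Phi(V)\subseteq\Phi(V^n)$ is the summand annihilated by each of the $n$ projections of $V^n$ that kill one factor. It is exact in $\Phi$, and it vanishes for $\Sym^d\otimes W$ when $d<n$. When $d\ge n$, the sum map $V^n\to V$ takes it onto $\Sym^d(V)\otimes W$. By completeness, $F^n\Phi(V)$ is the image of $\mathrm{cr}_n\Phi(V)$ under the sum map. This proves the first claim.

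For the second, lift the argument in question to the cross effect over $V^n$, and place the other arguments over one further copy of $V$. Their image in $\Phi'(V^n\oplus V)$ is annihilated by the same $n$ projections. So it lies in $F^n\Phi'$. Now apply the sum map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
By Theorem~\ref{thm-univ}(\ref{thm-univ-fil}), the even theories form the full subcategory $\mathcal E\subseteq\cM$ of connective objects with $\pi_n\cong\Omega^n\otimes W_n$. Define $\mathcal E^\abs\subseteq\cM^\abs$ by the same condition, and define $\mathcal E^{\mathrm{lat}}\subseteq\cF$ using $\Lambda^n$ in place of $\Omega^n$. We have functors $\mathcal E\to\mathcal E^\abs\to\mathcal E^{\mathrm{lat}}$. Let $\Theta$ denote either the first functor or the composite.

Let $M=M_1\otimes\dots\otimes M_r$ with $r\ge0$ and $M_s\in\mathcal E$, and let $N\in\mathcal E$. We claim that
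\[
\RHom(M,N)\to\RHom(\Theta M,\Theta N)
\]
is good. The functor $\Theta$ takes the Postnikov tower of $N$ to that of $\Theta N$, so we may assume that $N=\Omega^n[n]\otimes W$. Give $M$ the tensor product filtration. The object $F^{n+3}M$ is $(n+3)$-connective, so it contributes to each side only in degrees $\le-3$. The quotient $M/F^{n+3}$ is a finite extension of objects $U\otimes S^\alpha$, where $U$ is a tensor product of coefficients and hence connective. The claim now follows from Propositions~\ref{good-abs} and~\ref{good-tori}.

In particular $\Theta$ is fully faithful, also on multilinear maps. It is surjective on $\Ext^1$ as well. So the $k$-invariants of any object of its target can be lifted one after another, and the limit of the resulting tower is a preimage in $\mathcal E$. Thus $\mathcal E\simeq\mathcal E^\abs\simeq\mathcal E^{\mathrm{lat}}$.

By Lemma~\ref{bar}, $\COBAR$ identifies the $n$-truncated objects of $\mathcal E^{\mathrm{lat}}$ with the symmetrically filtered functors that have $F^{n+1}=0$. This identification is compatible with truncation and with multilinear maps. Passing to limits, we see that $\COBAR$ maps $\mathcal E^{\mathrm{lat}}$ essentially surjectively to the symmetrically filtered functors.

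A multilinear map into an $n$-truncated object of $\mathcal E^{\mathrm{lat}}$ factors uniquely through the $n$-truncations of its sources. Lemma~\ref{intrinsic} gives the same statement for the quotients $\Phi/F^{n+1}$. Hence $\COBAR$ is an equivalence on multilinear maps into truncated targets, and then, by passage to the limit, into all targets. Lemma~\ref{BT} identifies $\COBAR\Psi_M$ with $\Phi_M$.

It remains to compute $\Phi_\HH$. Let $I\subseteq A[V]$ be the augmentation ideal, and consider the map of algebras
\[
\Psi_\HH\simeq\BAR(A[-])\to\BAR(A[-]/I^{n+1}).
\]
The homotopy ring of the source is $\Lambda^*$. That of the target is $\Lambda^*/\Lambda^{>n}$, as one sees from its $I$-adic filtration. On $\pi_1$ the map is the identity of $I/I^2$. So it is the $n$-truncation map, and $\Phi_\HH/F^{n+1}\cong A[-]/I^{n+1}$.
\end{proof}

\begin{corollary}\label{operads}
Let $M$ be an even theory. For any $\infty$-operad, the algebra structures on $M$ in $\cM$, or in $\cM^\abs$, form a discrete space. It is the set of algebra structures on $\Phi_M$ in the ordinary category of functors. In particular, Hochschild homology has exactly one $\mathrm E_\infty$-algebra structure in $\cM$ that induces the group ring multiplication on $\Phi_\HH$.
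\end{corollary}

\begin{proof}
The lax symmetric monoidal functor $M\mapsto\Phi_M$ identifies endomorphism operads, by Theorem~\ref{thm-class}.
\end{proof}

\begin{example}
Let $A=\mathbb F_p$ and $M=\bigoplus_n\Omega^n[n]$, so that $\Phi_M(V)=\prod_n\Sym^n(V)$. Let $\xi$ and $\eta$ be the natural continuous derivations with $\xi(v)=v^p$ and $\eta(v)=v^{p^2}$ for $v\in V$. They commute, and $\xi^p=\eta^p=0$. The truncated Moyal product
\[
f*g=\sum_{j<p}\frac{\xi^j(f)\,\eta^j(g)}{j!}
\]
is therefore associative. It induces the usual product on the associated graded, while $v*w-w*v=v^pw^{p^2}-w^pv^{p^2}$. By Corollary~\ref{operads}, $M$ has a natural associative algebra structure that induces the wedge product on homotopy groups but is not naturally homotopy commutative.
\end{example}

\subsection{Application: rigidity}\label{ev-rigid}

In this subsection all even theories have coefficients $W_n=A$. By Corollary~\ref{ff}, a map $f$ between two of them acts on $\gr^n$ by a scalar $a_n(f)\in A$. It is an equivalence exactly when all these scalars are units.

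\begin{construction}\label{kappa}
Let $A\to k$ be a map to a field of characteristic $p$, and let $c\in\Z$ be a primitive root modulo $p$. Multiplication by $c$ on lattices induces an endomorphism of $(F^n\Phi_M/F^{n+p}\Phi_M)\otimes k$, which acts on $\gr^j$ as $c^j$. Its generalized $c^n$-eigenspace is a direct summand, and is an extension of $\Sym^n\otimes k$ by $\Sym^{n+p-1}\otimes k$. Let $\kappa_n(M)$ be the class of this extension of functors to $k$-vector spaces. By \S\ref{ev-ext}, applied over $k$, we may regard it as an element of $\Ext^p(\Omega^n,\Omega^{n+p-1})$. For a map $f:M'\to M$, naturality gives
\[
a_{n+p-1}(f)\,\kappa_n(M')=a_n(f)\,\kappa_n(M).\tag{$*$}
\]
\end{construction}

\begin{lemma}\label{kappa-HH}
We have $\kappa_n(\HH)\ne0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Otherwise there is a natural section $s:\Sym^n\otimes k\to I^n/I^{n+p}$, where $I\subseteq k[V]$ is the augmentation ideal. Take $V=\Z^n$ with basis $e_1,\dots,e_n$, and put $x_j=[e_j]-1$. Let $g(x_1)\in k[x_1]/(x_1^{p+1})$ be the coefficient of $x_2\cdots x_n$ in $s(e_1\cdots e_n)$. Then $g(x)\equiv x$ modulo $x^2$. Naturality for the map $e_1\mapsto pe_1$ that fixes the other $e_j$ gives $g((1+x)^p-1)=pg(x)=0$. But the left side equals $x^p$ modulo $x^{p+1}$, a contradiction.
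\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
By Theorem~\ref{thm-class} we may regard $M$ as an even theory. The condition in (b) is necessary by Lemma~\ref{kappa-HH} and ($*$).

By Theorem~\ref{thm-univ}, maps $f:\HH\to M$ correspond to elements of $\Phi_M(\Z)$. Choose $y_n\in F^n\Phi_M(\Z)$ lifting the generator of $\Sym^n(\Z)$, and let $f_n$ be the corresponding map. On lattices, $f_n$ lands in $F^n$ and sends $[v]$ to $v^n$ modulo $F^{n+1}$. So it sends $\prod_{j=1}^n([v_j]-1)$ to $n!\,v_1\cdots v_n$ modulo $F^{n+1}$. Thus
\[
a_j(f_n)=0\quad(j<n),\qquad a_n(f_n)=n!.
\]
If $k$ has characteristic zero, every $n!$ is a unit. We can then choose scalars $b_n$ inductively so that the convergent sum $\sum_nb_ny_n$ gives a map $f$ with $a_n(f)=1$ for all $n$. This proves (a).

If $k$ has characteristic $p$, the same procedure gives a map $f$ with $a_n(f)=1$ for $0\le n\le p-1$. Suppose that $\kappa_n(M)\ne0$ for all $n\ge1$. If $n\ge1$ and $a_n(f)$ is a unit, then ($*$) shows that $a_{n+p-1}(f)$ is nonzero in $k$, hence a unit. By induction all the $a_n(f)$ are units, and $f$ is an equivalence.
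\end{proof}

\begin{example}\label{genus}
Take $A=\Z$. The map $[v]\mapsto\exp(v)$ embeds $\Phi_r=\Z[V]/I^r$ in $\bigoplus_{n<r}\Sym^n(V)\otimes\Q$. Let $g$ be the automorphism of the latter that is $2$ on $\Sym^5$ and the identity on the other summands. Put
\[
\Phi'=\lim_r\bigl(\Phi_r[1/5]\cap g(\Phi_r\otimes\Z_{(5)})\bigr).
\]
Since $2$ is a unit in $\Z_{(5)}$, this functor is symmetrically filtered with graded pieces $\Sym^n$. Let $M$ be the corresponding even theory. By construction $M$ becomes equivalent to $\HH$ after localization at any prime, and at the prime $5$ we have $\kappa_1(M)=2\kappa_1(\HH)$. An equivalence $\HH\simeq M$ over $\Z$ would have $a_n=\pm1$ for all $n$. By ($*$) and Lemma~\ref{kappa-HH}, this would force $2\equiv\pm1$ modulo $5$. So $M$ is not equivalent to $\HH$.
\end{example}

\end{document}
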